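\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\title{\textbf{A Short Proof of the Uniqueness Theorem of the Mean Curvature Flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}{{\noindent\it Proof.}}{{\hfill$\Box$}\par\medskip}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{\Big(\frac{\partial}{\partial t}-\tilde{\triangle}\Big)}
\begin{document}
\maketitle

\begin{abstract}
Chen and Yin proved that a complete immersed submanifold of any
codimension, in an ambient manifold of bounded geometry, has at most one
mean curvature flow with bounded second fundamental form. We give a short
elementary proof. The squared distance from one solution to the nearby
sheet of the other is a subsolution of a linear heat equation, and the
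maximum principle on a compact set forces it to vanish. No auxiliary flow
is solved and no derivative of any curvature is estimated. As a result,
the second solution needs only bounded mean curvature, and the bounds on
the derivatives of the ambient curvature can be dropped.
\end{abstract}

\section{Introduction}

\qquad Let $X_0:M^n\to\bar M^{\bar n}$ be an immersion of a manifold
without boundary into a complete Riemannian manifold $(\bar M,\bar g)$.
We call $X_0$ complete if the metric it induces on $M$ is complete. The
second fundamental form of an immersion is denoted by $A$, and its trace,
the mean curvature vector, by $H$. A solution of the mean curvature flow
(MCF) starting from $X_0$ is a smooth map $X:M\times[0,T]\to\bar M$ such
that every $X(\cdot,t)$ is an immersion and
\begin{equation}\label{mcf}
\frac{\partial X}{\partial t}=H,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $H=\triangle X$, where $\triangle$ is the harmonic map Laplacian of
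the induced metric. Because this metric depends on $X$, the system is only
weakly parabolic.

For compact $M$, uniqueness is classical. For complete $M$ it is the main
theorem of Chen and Yin \cite[Theorem 1.1]{CY}.

\begin{thm}\label{main}
Suppose that $(\bar M,\bar g)$ is complete and that, for some constants
$\bar C$ and $\bar\delta$,
$$
|\bar Rm|+|\bar\nabla\bar Rm|+|\bar\nabla^2\bar Rm|\le\bar C,
\qquad inj(\bar M)\ge\bar\delta>0 .
$$
Let $X_0:M^n\to\bar M$ be a complete immersion with bounded second
fundamental form. Then any two solutions of \eqref{mcf} on $M\times[0,T]$
whose second fundamental forms are bounded coincide.
\end{thm}

The proof in \cite{CY} follows De Turck's method. It needs an injectivity
radius estimate for $M$, higher derivative estimates for the MCF, and the
construction of a harmonic map flow on the noncompact manifold $M$, with
estimates showing that this flow consists of diffeomorphisms. Lee and Ma
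\cite{LM} avoided the harmonic map flow by adapting Kotschwar's energy
method \cite{K}. Their theorems are stated for proper immersions and allow
certain unbounded curvatures. They compare the two solutions up to second
order, which takes the evolution equation of $A$, a bound on $\nabla A$,
and estimates for two derivatives of the parallel transport between the
solutions. For Euclidean hypersurfaces, Han \cite{H} recently obtained
existence, and uniqueness in a space of normal graphs, from heat kernel
estimates and a contraction argument.

The proof given here uses none of these tools. It rests on the second
variation formula for geodesics, the Hessian comparison theorem, the
implicit function theorem in finite dimensions, and the scalar maximum
principle on a compact set. It gives the following statement, which
contains Theorem \ref{main}.

\begin{thm}\label{strong}
Suppose that $(\bar M,\bar g)$ is complete, with bounded sectional
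curvature and $inj(\bar M)>0$. Let $X$ and $Y$ be solutions of \eqref{mcf}
on $M\times[0,T]$ starting from the same complete immersion $X_0$. If the
second fundamental form of $X$ and the mean curvature of $Y$ are bounded,
then $X=Y$.
\end{thm}

The idea is to compare $Y(x,t)$ with $X(f(x,t),t)$ for a suitable family
of maps $f(\cdot,t):M\to M$. Composing with $f$ adds a tangential term to
the equation of $X$, and De Turck's method handles this term by solving a
parabolic system for $f$. We simply let $f(x,t)$ be the point, in an
intrinsic ball around $x$, whose image under $X(\cdot,t)$ is nearest to
$Y(x,t)$. The tangential term is then orthogonal to the gradient of the
squared distance and drops out. The remaining terms are controlled by a
quadratic expression in the singular values of $df$, which has the right
upper bound whatever these values are. So $f$ needs no estimates, and we
need not know that it is a local diffeomorphism.

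Several ingredients come from earlier work. Ambrosio and Soner \cite{AS}
used the squared distance from a smooth flow of any codimension in
Euclidean space to show that their level set flow agrees with the
classical one; this is the closest precedent for our approach. Tsai and
Wang \cite{TW} and Lotay and Schulze \cite{LS} used the squared distance
from a compact, strongly stable minimal submanifold as a barrier for the
MCF. Colding and Minicozzi \cite{CM} proved differential inequalities, in
the opposite direction to ours, for the distance between disjoint flows of
hypersurfaces. Our two preliminary lemmas are variants of Theorem 2.2 and
inequality (2.5) of \cite{CY}, and the use of the two-point Hessian to
absorb first order terms appears in Proposition 5.1 there, after the gauge
has been fixed. The barrier in Section 4 is the familiar shrinking sphere
barrier of \cite{B,EH}. What we add is the use of the intrinsically nearest
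point as a gauge that requires no estimates, which lets these ideas apply
directly to noncompact immersed solutions. No result of the papers just
cited is assumed. The pseudolocality theorem of \cite{CY} is a separate
result, which we neither use nor reprove.

Section 2 fixes a scale and gives two estimates for the distance function.
In Section 3 we construct $f$ and derive the differential inequality.
Section 4 contains the proof of Theorems \ref{main} and \ref{strong}.

\section{Preliminary estimates}

\qquad From now on $X$ and $Y$ are as in Theorem \ref{strong}, and we may
assume that $M$ is connected. We write $g_t$, $A$, $H$ for the induced
metric, second fundamental form and mean curvature of $X(\cdot,t)$, and
$d_t$, $B_t(x,R)$ for the distance and the open balls of $g_t$. The induced
metric and mean curvature of $Y(\cdot,t)$ are $\tilde g_t$ and $\tilde H$.
The distance of $\bar M$ is $\bar d$.

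Put $\eps=1/100$. The MCF is invariant under multiplying $\bar g$ and $t$
by the same positive constant. Taking this constant large, we arrange that
\begin{equation}\label{scale}
|sec(\bar M)|\le\eps^2,\qquad inj(\bar M)\ge4,\qquad
|A|,\ |H|,\ |\tilde H|\le\eps .
\end{equation}
Since $\frac{\partial}{\partial t}g_{ij}=-2\langle H,A_{ij}\rangle$, we have
$g_t\le e^{2\eps^2|t-s|}g_s$ for all $s,t$. Hence every $g_t$ is complete,
and $d_t(x,y)$ is continuous in $(x,y,t)$.

In particular, the hypotheses of Theorem \ref{strong} and the bounds
\eqref{scale} still hold if we restart the flows at any time at which they
agree. Dividing $[0,T]$ into finitely many intervals, we may therefore
assume that
\begin{equation}\label{time}
T\le\frac1{100n}.
\end{equation}
Both flows have speed at most $\eps$, so on $M\times[0,T]$
\begin{equation}\label{close}
\bar d(X(x,t),X_0(x))\le\eps,\qquad \bar d(Y(x,t),X_0(x))\le\eps .
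\end{equation}

On the Riemannian product $\bar M\times\bar M$ let
$$\psi(p,q)=\tfrac12\,\bar d(p,q)^2 .$$
This function is smooth where $\bar d(p,q)<4$, and there its gradient
$\bar\nabla_1\psi$ in the first variable has length $\bar d(p,q)$. For
$a\in T_p\bar M$ and $b\in T_q\bar M$ we abbreviate
$$Q(a,b)=\Hess\psi\big((a,b),(a,b)\big).$$

\begin{lem}\label{hess}
If $r=\bar d(p,q)\le3$, then

\textup{(i)} $Q(a,b)\ge\frac34(|a|-|b|)^2-2\eps^2r^2|b|^2$;

\textup{(ii)} $Q(0,b)\le2|b|^2$.
\end{lem}

\begin{pf}
For small $\tau$, let $\gamma_\tau:[0,1]\to\bar M$ be the minimizing
geodesic from $\exp_p(\tau a)$ to $\exp_q(\tau b)$. It depends smoothly on
$\tau$, also when $p=q$, and its energy $\frac12\int_0^1|\dot\gamma_\tau|^2$
is the value of $\psi$ at its endpoints. The variation field $J$ along
$\gamma=\gamma_0$ has $J(0)=a$ and $J(1)=b$. The endpoints move along
geodesics, so the second variation formula has no boundary terms:
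$$
Q(a,b)=\int_0^1\Big(|J'|^2-\langle\bar R(J,\dot\gamma)\dot\gamma,J\rangle\Big)ds
\ \ge\ \theta^2-\eps^2r^2\int_0^1|J|^2ds,
$$
where $\theta=(\int_0^1|J'|^2ds)^{1/2}$. For every $s$ we have
$\big||J(s)|-|b|\big|\le\int_s^1|J'|\le\theta$. Thus
$|J|^2\le2|b|^2+2\theta^2$ and $\big||a|-|b|\big|\le\theta$. As
$2\eps^2r^2\le\frac14$, this gives (i).

Since $sec(\bar M)\ge-\eps^2$, the Hessian comparison theorem (see
\cite[Chapter 6]{P}) gives $Q(0,b)\le\eps r\coth(\eps r)\,|b|^2$, where the
factor is read as $1$ if $r=0$. The factor is at most $1+\eps r\le2$, which
gives (ii).
\end{pf}

The next lemma provides a nearest point on the sheet of $X(\cdot,t)$
through $x$. The balls in it are intrinsic, so other sheets of the
immersion play no role.

\begin{lem}\label{convex}
Let $(x,t)\in M\times[0,T]$ and $q\in\bar M$ satisfy
$\bar d(X(x,t),q)\le2\eps$, and set $\phi(y)=\psi(X(y,t),q)$. Then, with
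respect to $g_t$,

\textup{(i)} $\nabla^2\phi\ge\frac12g_t$ on $B_t(x,2)$;

\textup{(ii)} $\phi(y)\ge\phi(x)+\frac15$ whenever $d_t(x,y)=1$;

\textup{(iii)} $\phi$ has exactly one critical point in $B_t(x,1)$, and
this point minimizes $\phi$ on $B_t(x,1)$.
\end{lem}

\begin{pf}
For $y\in B_t(x,2)$ we have $\bar d(X(y,t),q)\le2+2\eps\le3$. If
$\xi\in T_yM$ is a unit vector, the chain rule and Lemma \ref{hess}(i) give
$$
\nabla^2\phi(\xi,\xi)=Q(dX(\xi),0)+\langle\bar\nabla_1\psi,A(\xi,\xi)\rangle
\ge\tfrac34-3\eps\ge\tfrac12 .
$$
This is (i). If $d_t(x,y)=1$, we integrate (i) along a minimizing geodesic
from $x$ to $y$. Since $|\nabla\phi|(x)\le2\eps$, we get
$\phi(y)\ge\phi(x)-2\eps+\frac14$, and (ii) follows.

The closed unit ball about $x$ is compact, and by (ii) the minimum of
$\phi$ on it is attained in $B_t(x,1)$. Two distinct critical points in
$B_t(x,1)$ would be joined by a minimizing geodesic of length less than
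$2$. Each point of this geodesic is within distance $1$ of an endpoint, so
the geodesic lies in $B_t(x,2)$. By (i), $\phi$ is strictly convex along
it, and its derivative cannot vanish at both ends. This proves (iii).
\end{pf}

\section{Nearest point map along the mean curvature flow}

\qquad By \eqref{close}, Lemma \ref{convex} applies with $q=Y(x,t)$. Let
$f(x,t)\in B_t(x,1)$ be the critical point it provides.

\begin{lem}\label{smooth}
The map $f:M\times[0,T]\to M$ is smooth, and $f(x,0)=x$.
\end{lem}

\begin{pf}
Fix $(x_1,t_1)$ and take coordinates $y^i$ near $f(x_1,t_1)$. Consider the
equations
$$\frac{\partial}{\partial y^i}\,\psi(X(y,t),Y(x,t))=0,\qquad i=1,\dots,n .$$
At $(y,x,t)=(f(x_1,t_1),x_1,t_1)$ their Jacobian in $y$ is $\nabla^2\phi$,
which is invertible by Lemma \ref{convex}(i). The implicit function theorem
gives a smooth solution $y(x,t)$ near $(x_1,t_1)$ with
$y(x_1,t_1)=f(x_1,t_1)$. (If $t_1$ is $0$ or $T$, first extend $X$ and $Y$
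locally as smooth maps.) By continuity $d_t(x,y(x,t))<1$ near $(x_1,t_1)$,
so $y=f$ there by Lemma \ref{convex}(iii). Finally, at $t=0$ the function
$\phi\ge0$ vanishes at $x$, so $f(x,0)=x$.
\end{pf}

Define
$$Z(x,t)=X(f(x,t),t),\qquad u(x,t)=\psi(Z(x,t),Y(x,t)).$$
Since $f(x,t)$ is a minimum point, $\bar d(Z,Y)\le\bar d(X,Y)\le2\eps$.
Thus $u$ is smooth and
\begin{equation}\label{ubound}
0\le u\le2\eps^2,\qquad u(\cdot,0)=0 .
\end{equation}
Let $\tilde\triangle$ be the Laplacian of $\tilde g_t$. Applied to a map,
it means the harmonic map Laplacian with domain $(M,\tilde g_t)$.

\begin{prop}\label{key}
On $M\times[0,T]$ we have
$$\heat u\le nu .$$
\end{prop}

\begin{pf}
We compute at a fixed point $(x,t)$, evaluating $dX$, $A$ and $H$ at
$(f(x,t),t)$. Put $r=\bar d(Z,Y)$ and $v=\bar\nabla_1\psi(Z,Y)$. Then
$|v|=r$, and because $f(x,t)$ is a critical point,
\begin{equation}\label{normal}
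\langle v,dX(\xi)\rangle=0\qquad\text{for all }\xi\in T_{f(x,t)}M .
\end{equation}

Regard $f(\cdot,t)$ as a map from $(M,\tilde g_t)$ to $(M,g_t)$. The
singular value decomposition gives a $\tilde g_t$-orthonormal basis
$\{e_i\}$ of $T_xM$, a $g_t$-orthonormal basis $\{E_i\}$ of $T_{f(x,t)}M$
and numbers $\lambda_i\ge0$ with $df(e_i)=\lambda_iE_i$. In particular
$$|dZ(e_i)|=\lambda_i,\qquad |dY(e_i)|=1,\qquad H=\sum_iA(E_i,E_i).$$
By the chain rule,
\begin{equation}\label{Z}
\frac{\partial Z}{\partial t}=H+dX\Big(\frac{\partial f}{\partial t}\Big),
\qquad
\tilde\triangle Z=\sum_i\lambda_i^2A(E_i,E_i)+dX(\tilde\triangle f).
\end{equation}
Now apply the chain rule to $u=\psi(Z,Y)$. The term containing the gradient
of $\psi$ in the second variable vanishes, since
$\frac{\partial Y}{\partial t}=\tilde\triangle Y$. Using \eqref{Z} and
\eqref{normal}, we obtain
\begin{equation}\label{identity}
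\begin{split}
\heat u&=\Big\langle v,\heat Z\Big\rangle-\sum_iQ\big(dZ(e_i),dY(e_i)\big)\\
&=\sum_i\Big[(1-\lambda_i^2)\langle v,A(E_i,E_i)\rangle
-Q\big(dZ(e_i),dY(e_i)\big)\Big].
\end{split}
\end{equation}
Set $\mu_i=|\lambda_i-1|$, so that $|1-\lambda_i^2|\le2\mu_i+\mu_i^2$. By
\eqref{scale}, Lemma \ref{hess}(i) and $\eps r\le\frac14$, the $i$-th
bracket is at most
$$
\eps r(2\mu_i+\mu_i^2)-\tfrac34\mu_i^2+2\eps^2r^2
\ \le\ 2\eps r\mu_i-\tfrac12\mu_i^2+2\eps^2r^2\ \le\ 4\eps^2r^2 .
$$
Since $4\eps^2r^2=8\eps^2u\le u$, summing over $i$ finishes the proof.
\end{pf}

\section{Proof of the uniqueness theorems \ref{main} and \ref{strong}}

\qquad We first show that $u$ vanishes. Let $w=e^{-nt}u$ and
$m=\sup_{M\times[0,T]}w$. By \eqref{ubound} and Proposition \ref{key},
$$0\le m<\infty,\qquad w(\cdot,0)=0,\qquad \heat w\le0 .$$
Fix $x_0\in M$ and let $D$ be the compact set $\{x:d_0(x_0,x)\le1\}$. On
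$D\times[0,T]$ consider
$$h(x,t)=\psi(X_0(x_0),Y(x,t))+2nt\ \ge0 .$$
There $\bar d(X_0(x_0),Y(x,t))\le1+\eps$ by \eqref{close}. So $h$ is smooth,
and Lemma \ref{hess}(ii) gives, for a $\tilde g_t$-orthonormal basis
$\{e_i\}$,
$$\heat h=2n-\sum_iQ(0,dY(e_i))\ge0 .$$

Suppose that $d_0(x_0,x)=1$. Lemma \ref{convex}(ii), applied at $(x_0,0)$
with $q=X_0(x_0)$, shows that
$\bar d(X_0(x_0),X_0(x))\ge\sqrt{2/5}>\frac35$. By \eqref{close} it follows
that $\bar d(X_0(x_0),Y(x,t))\ge\frac12$, and hence $h(x,t)\ge\frac18$, for
all $t\in[0,T]$.

Thus $w-8mh$ is a subsolution of the heat equation on $D\times[0,T]$ which
is nonpositive at $t=0$ and on $\partial D\times[0,T]$. By the weak maximum
principle, which requires no regularity of $\partial D$, it is nonpositive
throughout. Evaluating at $x_0$ and using \eqref{time} and \eqref{close},
we find
$$w(x_0,t)\le8m\Big(\frac{\eps^2}2+2nT\Big)\le\frac m2 .$$
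Since $x_0$ and $t$ are arbitrary, $m\le m/2$. Therefore $m=0$ and
$u\equiv0$, that is,
$$Y(x,t)=X(f(x,t),t)\qquad\text{on }M\times[0,T].$$

It remains to see that $f(\cdot,t)$ is the identity. Differentiating the
last equation in space and in time gives
$$dY=dX\circ df,\qquad \tilde H=H+dX\Big(\frac{\partial f}{\partial t}\Big),$$
with $dX$ and $H$ evaluated at $(f(x,t),t)$. Both $dY$ and $dX$ have rank
$n$, so by the first identity they have the same image. Both $\tilde H$ and
$H$ are orthogonal to this image, so the second identity forces
$\frac{\partial f}{\partial t}=0$. Hence $f(x,t)=f(x,0)=x$ by Lemma
\ref{smooth}, and $X=Y$. This proves Theorem \ref{strong}.

Under the hypotheses of Theorem \ref{main}, the sectional curvature of
$\bar M$ is bounded, and both solutions have bounded mean curvature because
$|H|\le\sqrt n\,|A|$. So Theorem \ref{main} is a special case of Theorem
\ref{strong}. \hfill$\Box$

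\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean
curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43}
(1996), 693--737.

\bibitem{B} K. A. Brakke, \emph{The Motion of a Surface by Its Mean
Curvature}, Princeton University Press, 1978.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality
theorems of the mean curvature flow}, Comm. Anal. Geom. \textbf{15} (2007),
435--490; arXiv:math/0703694.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Distance between
minimal surfaces and flows}, arXiv:2605.10589.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for
hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991),
547--569.

\bibitem{H} Y. Han, \emph{Well-posedness of mean curvature flow},
arXiv:2603.22809.

\bibitem{K} B. Kotschwar, \emph{An energy approach to the problem of
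uniqueness for the Ricci flow}, Comm. Anal. Geom. \textbf{22} (2014),
149--176.

\bibitem{LM} M.-C. Lee and J. M. S. Ma, \emph{Uniqueness theorems for
non-compact mean curvature flow with possibly unbounded curvatures},
arXiv:1709.00253.

\bibitem{LS} J. D. Lotay and F. Schulze, \emph{Consequences of strong
stability of minimal submanifolds}, arXiv:1802.03941.

\bibitem{P} P. Petersen, \emph{Riemannian Geometry}, third edition,
Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem{TW} C.-J. Tsai and M.-T. Wang, \emph{A strong stability condition
on minimal submanifolds and its implications}, arXiv:1710.00433.

\end{thebibliography}
\end{document}
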